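\documentclass[12pt]{amsart}

\usepackage{amssymb, amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[]{The rationality of the Maroni and ramification strata of trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of trigonal curves of genus $g\geq5$ and all of its Maroni strata are shown to be rational over every field.
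In characteristic $\ne3$ the same holds for the strata of non-Galois covers with prescribed Maroni invariant
and prescribed number of total ramification points.
Over $\C$ it holds for the Galois strata as well.
\end{abstract}

\maketitle


\section{Introduction}\label{sec: intro}

This article establishes the rationality of the moduli space $\sT_g$ of trigonal curves
over an arbitrary field, and stratum by stratum.

\begin{theorem}\label{main}
Let $k$ be a field and let $g\geq5$.
Let $\sT_{g,N}\subset\sT_g$ be the locus of curves of Maroni invariant $N$,
where $0\leq N\leq(g+2)/3$ and $N\equiv g$ mod $2$.
Let $\sT_{g,N,t}\subset\sT_{g,N}$ be the locus of curves with exactly $t$ total ramification points.
\begin{enumerate}
\item The spaces $\sT_g$ and $\sT_{g,N}$ are rational over $k$.
\item Let ${\rm char}\,k\ne3$ and $0\leq t\leq g+1$.
Then $\sT_{g,N,t}$ is non-empty if and only if $t\leq g+2-N$.
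In that case it is geometrically irreducible, has codimension $t$ in $\sT_{g,N}$, and is rational over $k$.
\item For $k=\C$ the remaining stratum $\sT_{g,N,g+2}$, which consists of the Galois covers, is irreducible and rational.
\end{enumerate}
\end{theorem}

Here a smooth projective curve $C$ is \textit{trigonal} if there is a morphism $\pi:C\to\proj^1$ of degree $3$.
For $g\geq5$ this morphism is unique up to $\PGL_2$, and we view all the above spaces as reduced loci in $\mathcal{M}_g$.
The \textit{Maroni invariant} is the difference of the degrees of the two summands of $\pi_*\sO_C/\sO_{\proj^1}$.
A \textit{total ramification point} is a point of ramification index $3$.
The theorem implies that over $\C$ every component of every Hurwitz space of triple covers of $\proj^1$ of genus $\geq5$
(with unordered branch points, modulo $\PGL_2$) is rational, whatever the ramification.
In characteristic $3$ total ramification is wild, and there we treat only the Maroni strata.

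Over $\C$ the rationality of $\sT_g$ is due to Shepherd-Barron \cite{SB} for $g\equiv2$ mod $4$,
and to Ma for odd $g$ \cite{Ma1} and for $g\equiv0$ mod $4$ \cite{Ma2}.
These results are the cases $k=\C$, $N\leq1$, $t=0$ of Theorem \ref{main}.
A few other Maroni strata of small genus are shown to be rational over $\C$ in \cite{Ma3}.
For pointed trigonal curves see \cite{Ca}, and for tetragonal curves see \cite{Ma4}.
The relation between total ramification and the Maroni invariant was studied in \cite{Co} and \cite{KH},
and over $\C$ we claim no novelty for the inequality in (2).
The proof in \cite{Ma1} relies on the rationality of the moduli of binary forms (\cite{Ka}, \cite{BK}),
and that in \cite{Ma2} on computations with transvectants.
Our proof of (1) and (2) uses neither.
From \cite{Ma1} we take the strategy of fibering a linear system over a stably rational base,
and from \cite{BK}, \cite{Ma2}, \cite{Ma4} the use of Grassmannians as such bases.

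In any characteristic, a trigonal curve of Maroni invariant $N$ has a canonical embedding over $\proj^1$
in the Hirzebruch surface $\F_N$ (\cite{Mir}, \cite{CE}).
Write $V_n=H^0(\sO_{\proj^1}(n))$.
We identify the complement of a minimal section $\Sigma\subset\F_N$ with the total space of $\sO_{\proj^1}(N)$,
with fiber coordinate $y$.
Let $|L_{a,b}|$ be the linear system of curves $\sum_{i=0}^a f_iy^{a-i}=0$ with $f_i\in V_{b+iN}$.
Then our curves are the smooth irreducible members of $|L_{3,b}|$, where
\begin{equation*}
g=2b+3N-2, \qquad b\geq0, \qquad \dim|L_{3,b}|=2g+7.
\end{equation*}
Let $X_t\subset|L_{3,b}|$ be the locus of those with exactly $t$ total ramification points.
We shall deduce the rationality in (1) and (2) from the following.

\begin{theorem}\label{main'}
Let $g\geq5$ and let $G$ be the identity component of $\aut(\F_N)$.
Let $X$ be either $|L_{3,b}|$ or, if ${\rm char}\,k\ne3$, the locus $X_t$ with $t\leq\min(g+1,\,g+2-N)$.
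Then $G$ acts on $X$ almost freely, and $X/G$ is rational over $k$.
\end{theorem}

Section \ref{sec: tower} gives a rationality criterion valid over any field.
In Section \ref{sec: Hessian} we find two parametrizations of $X_t$ which together cover all $t\leq g+1$.
Theorem \ref{main'} is proved in Section \ref{sec: N>0} for $N\geq1$ and in Section \ref{sec: N=0} for $N=0$.
In Section \ref{sec: moduli} we return to the moduli spaces.

We may assume that $k$ is a prime field, except in Section \ref{ssec: Galois}.
Points are geometric points.
We write $X/G$ for a variety with function field $k(X)^G$, and $\sim$ for birational equivalence over $k$.
An action is \textit{almost free} if the stabilizer of a general point is trivial as a group scheme.
The symbols $\proj\sE$ and $\Gr(r,V)$ refer to lines in $\sE$ and $r$-dimensional subspaces of $V$.


\section{Towers of bundles}\label{sec: tower}

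If a smooth linear group $G$ acts on $X$ almost freely,
a dense open set of $X$ is a $G$-torsor over its quotient (\cite{BF}, Section 4).
By descent, every $G$-linearized vector bundle on $X$ then has a basis of invariant rational sections.
This gives the \textit{no-name lemma}:
if $E\to X$ is an equivariant affine bundle, or the projectivization of a $G$-linearized vector bundle,
of relative dimension $r$, then $E/G\sim\proj^r\times(X/G)$.
We also use the \textit{slice method}:
an equivariant map $X\dashrightarrow G/H$ with fiber $Y$ gives $X/G\sim Y/H$.
See \cite{Do} for both methods.

For $N\geq0$ consider the groups
\begin{equation*}
R_N=V_N\rtimes\Gm, \qquad \widetilde{G}_N=R_N\rtimes\SL_2, \qquad G_N=\widetilde{G}_N/\mu_2.
\end{equation*}
Here $R_N$ acts on $\F_N$ by $y\mapsto\lambda y+h$, and $\mu_2$ is the kernel of the action of $\widetilde{G}_N$.
We have $G_N=\aut(\F_N)$ for $N\geq1$, and $G_0=\PGL_2\times R_0$ with $R_0$ a Borel subgroup of $\PGL_2$.
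If $N$ is even, then $G_N=R_N\rtimes\PGL_2$.
If $N$ is odd, the character $\lambda$ of $\widetilde{G}_N$ is non-trivial on $\mu_2$.

In this section $G$ is $G_N$ or $\PGL_2$, and $\widetilde{G}$ is $\widetilde{G}_N$ or $\SL_2$ accordingly.
We call a $G$-variety $X$ a \textit{tower over} $X'$ if it is given with a chain of equivariant maps
\begin{equation*}
X=X^{(s)}\dashrightarrow\cdots\dashrightarrow X^{(0)}=X'
\end{equation*}
in which each step is birationally either an equivariant affine bundle,
or $\proj\sE$ for a $\widetilde{G}$-linearized vector bundle $\sE$ of rank $\geq2$.
For example, the projection $\proj\sE\dashrightarrow\proj\sE'$ defined by an equivariant surjection $\sE\to\sE'$
is a step of the first kind.
A \textit{tower} is a tower over a point.
It is \textit{odd} if $G=G_N$ with $N$ odd, or if $\mu_2$ acts non-trivially on one of the bundles $\sE$.
An open set of an odd tower carries a $\widetilde{G}$-linearized line bundle on which $\mu_2$ acts non-trivially.
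Towers for a solvable group $R$ are defined in the same way, with $R$-linearized bundles.

We recall Miyata's lemma \cite{Miy}:
if a group $\Delta$ acts on a polynomial ring $L[z]$ preserving the field $L$,
then $L(z)^{\Delta}$ is equal to $L^{\Delta}$ or is purely transcendental over it.

\begin{lemma}\label{solvable}
Let $R$ be a split connected solvable group over a field $K$, and let $X$ be a tower for $R$.
Then $X/R$ is rational over $K$.
\end{lemma}

\begin{proof}
Consider one step $Y\dashrightarrow Y'$.
By Rosenlicht's theorem (\cite{Ro}, Theorem 10), the map $Y'\dashrightarrow Y'/R$ has a rational section.
Its stabilizer is a subgroup scheme of $R$ over $K(Y'/R)$, hence is trigonalizable.
Thus the vector bundle underlying the step has a complete $R$-invariant flag over an open set of $Y'$.
Therefore $K(Y)=K(Y')(z_1,\dots,z_r)$, where $R$ acts on the $z_i$ by triangular affine substitutions.
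Now apply Miyata's lemma $r$ times to the action of $R(K^s)\rtimes{\rm Gal}(K^s/K)$ on $K^s(Y)$,
where $K^s$ is the separable closure.
\end{proof}

\begin{lemma}\label{monomial}
Let a split torus $T$ and an involution $\iota$ normalizing $T$ act linearly on a vector space $V$.
Suppose that $V$ has a basis of $T$-eigenvectors permuted by $\iota$.
Then the quotients of $V$ and $\proj V$ by $\langle T,\iota\rangle$ are rational.
\end{lemma}

\begin{proof}
Enlarging $T$ by the scalars, we need only treat $V$.
The field $k(V)^T$ is generated by the lattice of invariant Laurent monomials.
A lattice with an involution is a direct sum of trivial, sign and regular modules.
So $k(V)^T$ has independent generators which $\iota$ fixes, inverts, or interchanges in pairs.
Replace each inverted $z$ by $1/(1+z)$, and each pair $(z,z')$ by $(z+z',z)$.
Then $\iota$ acts by triangular affine substitutions, and Miyata's lemma applies.
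\end{proof}

Let $\Gamma\subset\PGL_2$ be the stabilizer of $\{0,\infty\}$.
It is generated by the diagonal torus and $x\mapsto1/x$, and $\PGL_2/\Gamma$ is open in $\proj V_2$.
Since a general set of at least five points of $\proj^1$ has trivial stabilizer,
\begin{equation}\label{five points}
\PGL_2 \text{ acts almost freely on } \proj V_{n_1}\times\cdots\times\proj V_{n_s}
\text{ if } n_1+\cdots+n_s\geq5.
\end{equation}

\begin{proposition}\label{criterion}
Let $X'$ be a tower on which $G$ acts almost freely, and let $X$ be a tower over $X'$ of relative dimension $r$.
Then $X/G$ is rational in each of the following cases.
\begin{enumerate}
\item[(i)] $X$ is odd and $r\geq1$.
\item[(ii)] $X'$ is a tower over $\proj V_n$ with $n\geq3$, and $r\geq2$.
\item[(iii)] $X'$ is a tower over $\proj V_2$, and $r\geq4$.
\item[(iv)] $r\geq6$.
\end{enumerate}
\end{proposition}

\begin{proof}
Any tower over $\proj V_1$ has rational quotient,
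by the slice method and Lemma \ref{solvable} for a Borel subgroup of $\widetilde{G}$.

Suppose that $X'$ is odd.
After twisting by a line bundle, $V_1$ and the bundles $\sE$ occurring above $X'$ become $G$-linearized.
The no-name lemma gives
\begin{equation*}
X/G\sim\proj^r\times(X'/G)\sim\proj^{r-1}\times\bigl((X'\times\proj V_1)/G\bigr),
\end{equation*}
which is rational.
Suppose that $X$ is odd but $X'$ is not.
Let $\proj\sE\to X''$ be a step above $X'$ with $\mu_2$ acting non-trivially on $\sE$.
The bundle $\Hom(\sE,V_1)$ is $G$-linearized, so it has a generically surjective invariant rational section.
Hence $X$ is a tower over $X''\times\proj V_1$, and so over $\proj V_1$.
This proves (i).

We may now assume that $X$ is not odd.
Then $G=R\rtimes\PGL_2$ with $R=R_N$ or $R=1$, all the bundles $\sE$ are $G$-linearized, and $n$ is even in (ii).
In the cases (ii), (iii), (iv) let $Y$ be, respectively,
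\begin{equation*}
X'\times\proj V_2, \qquad X'\times\proj V_4, \qquad X'\times\proj V_2\times\proj V_4.
\end{equation*}
By the no-name lemma, $X/G$ is birational to the product of $Y/G$ and a projective space.
In each case $Y$ is a tower over $P=\proj V_2\times\proj V_n$ for an even $n\geq4$.
The group $\PGL_2$ acts on $P$ almost freely,
and $P/\PGL_2\sim\proj V_n/\Gamma$ is rational by Lemma \ref{monomial}.
Let $K$ be its function field.
By descent, the generic fiber $Y_K$ of $Y/\PGL_2\dashrightarrow P/\PGL_2$ is a tower for the twisted form $R_K$ of $R$,
and $k(Y)^G=K(Y_K)^{R_K}$.
The group $R_K$ is trivial or is the semidirect product of a $K$-vector space with $\Gm$.
Hence it is split, and Lemma \ref{solvable} completes the proof.
\end{proof}


\section{Total ramification and the Hessian}\label{sec: Hessian}

In this section ${\rm char}\,k\ne3$. We write the equation of $C\in|L_{3,b}|$ as
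\begin{equation*}
F=c_0y^3+3c_1y^2+3c_2y+c_3, \qquad c_i\in V_{b+iN}.
\end{equation*}
Its Hessian is the classical covariant
\begin{equation*}
\He(F)=(c_0c_2-c_1^2)y^2+(c_0c_3-c_1c_2)y+(c_1c_3-c_2^2).
\end{equation*}
The three coefficients are the equations of the twisted cubic formed by the cubes of linear forms.
So a smooth irreducible $C$ is totally ramified over $x\in\proj^1$ exactly when all three vanish at $x$ (cf.~\cite{Mir}).
This common zero is simple.
Indeed, near $x$ we can arrange that $c_0=1$ and $c_1=0$, and then smoothness means that $c_3$ has a simple zero.
Hence for $C\in X_t$ we have
\begin{equation}\label{factorization}
\He(F)=\tau Q, \qquad Q=q_0y^2+q_1y+q_2, \qquad q_i\in V_{j+iN},
\end{equation}
where $\tau\in V_t$ is squarefree, the $q_i$ have no common zero, and
\begin{equation*}
j=2b+2N-t=g+2-N-t.
\end{equation*}
Being a greatest common divisor, $\tau$ depends rationally on $C\in X_t$ up to a scalar, and so does $Q$.

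By the Riemann--Hurwitz formula $t\leq g+2$, with equality exactly for the Galois covers.
If $j<0$, then $c_0c_2=c_1^2$, so that $F-c_0(y+c_1/c_0)^3$ does not involve $y$ and the cover is Galois.
Thus
\begin{equation}\label{empty}
X_t=\emptyset \quad \text{for} \quad g+2-N<t\leq g+1.
\end{equation}

For $t\leq g+1$ let $Z_t\subset\proj V_t\times|L_{3,b}|$ be the locus of pairs $(\tau,C)$ such that $\tau$ is squarefree
and $C$ is smooth, irreducible, and totally ramified over the zeros of $\tau$.
It is non-empty, as the Galois covers $c_0y^3+c_3=0$ with $c_0c_3$ squarefree show.
The twisted cubic is smooth of codimension $2$, so each zero of $\tau$ locally imposes two equations.
Therefore
\begin{equation}\label{lower bound}
\text{every component of $Z_t$ has dimension } \geq 2g+7-t.
\end{equation}

\begin{lemma}\label{first}
Let $t\leq\min(g+1,\,b+2N+1)$. Then $Z_t$ is geometrically irreducible of dimension $2g+7-t$.
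It is birational to the space of $(\tau,[c_0:c_1:c_2:c_3])$ with $\tau$ squarefree and prime to $c_0$, and
\begin{equation}\label{congruence}
c_0c_2\equiv c_1^2, \qquad c_0^2c_3\equiv c_1^3 \mod\tau.
\end{equation}
\end{lemma}

\begin{proof}
By the bound on $t$, the values of $c_2$ and $c_3$ at the zeros of $\tau$ can be prescribed freely.
So \eqref{congruence} defines two successive affine bundles over the space of $(\tau,[c_0:c_1])$.
Their total space has dimension $2g+7-t$, and the part of $Z_t$ where $\tau$ is prime to $c_0$ is open in it.

Suppose that $\tau$ and $c_0$ have exactly $s\geq1$ common zeros. Since $c_0\ne0$, we have $s\leq b$.
At a common zero the condition for total ramification is $c_0=c_1=c_2=0$.
We thus get $s$, $s$, $t$, $t-s$ independent conditions on $c_0$, $c_1$, $c_2$, $c_3$ successively.
This part of $Z_t$ has dimension $\leq2g+7-t-s$, so it contains no component by \eqref{lower bound}.
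\end{proof}

For larger $t$ we parametrize $C$ by the curve $Q=0$.
Any $F$ as in \eqref{factorization} satisfies the linear equations
\begin{equation}\label{apolar}
q_2c_0-q_1c_1+q_0c_2=0, \qquad q_2c_1-q_1c_2+q_0c_3=0.
\end{equation}
If the $q_i$ have no common zero, these equations define a rank $2$ subbundle
$\sK_Q\subset\bigoplus_{i=0}^3\sO_{\proj^1}(b+iN)$ of degree
\begin{equation*}
(4b+6N)-(2b+2j+5N)=2t-g-2.
\end{equation*}

\begin{lemma}\label{second}
Let $b+2N+2\leq t\leq g+2-N$.
The map $C\mapsto Q$ identifies $X_t$, if non-empty, birationally with the projective bundle with fibers $\proj H^0(\sK_Q)$
over an open set of $|L_{2,j}|$.
The fibers have dimension $2t-g-1\geq N+5$, and $X_t$ is geometrically irreducible of dimension $2g+7-t$.
\end{lemma}

\begin{proof}
For every $C\in X_t$ the equation $F$ is a nowhere vanishing section of $\sK_Q$.
Hence $\sK_Q$ is an extension of $\sO(2t-g-2)$ by $\sO$, and $H^1(\sK_Q)=0$.
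Let $U\subset|L_{2,j}|$ be the open set where the $q_i$ have no common zero and $H^1(\sK_Q)=0$.
Over $U$ the spaces $H^0(\sK_Q)$ form a vector bundle of rank $2t-g$.
If $F\in H^0(\sK_Q)$, then $\He(F)=\tau Q$ for some $\tau\in V_t$ by Cramer's rule.
If moreover $F$ defines a smooth irreducible curve, that curve lies in $X_t$.
So $X_t$ corresponds to an open set of the projectivized bundle,
whose dimension is $(3j+3N+2)+(2t-g-1)=2g+7-t$.
\end{proof}

Suppose that the curve $D=\{Q=0\}$ is smooth and irreducible, so of genus $j+N-1=g+1-t$.
The equations \eqref{apolar} say that the linear form $y^i\mapsto(-1)^ic_i$ on cubics kills the multiples of $Q$.
Hence $\sK_Q$ is dual to the direct image of a line bundle on $D$.
By duality for $\pi:D\to\proj^1$ and the Riemann--Roch formula, there is a line bundle $M$ on $D$ with
\begin{equation}\label{M}
\sK_Q=\pi_*M, \qquad \deg M=t.
\end{equation}

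\begin{proposition}\label{irreducible}
Let $t\leq\min(g+1,\,g+2-N)$. Then $X_t$ is dense in $Z_t$.
In particular it is non-empty and geometrically irreducible of dimension $2g+7-t$,
and its closure contains $X_{t'}$ for all $t'>t$.
\end{proposition}

\begin{proof}
The complement of $X_t$ in $Z_t$ maps with finite fibers to $\bigcup_{t'>t}X_{t'}$.
For $t'\leq g+1$ we have $\dim X_{t'}\leq2g+7-t'$ by \eqref{empty} and the two lemmas.
The Galois covers depend on $g-1$ moduli, so $\dim X_{g+2}$ is at most $g+N+4$ if $N\geq1$, and at most $g+5$ if $N=0$.
All these numbers are less than $2g+7-t$, and the assertion follows from \eqref{lower bound} and the two lemmas.
\end{proof}


\section{The case $N\geq1$}\label{sec: N>0}

Here we prove Theorem \ref{main'} for $G=G_N$, $N\geq1$.
The assumption $g\geq5$ reads $2b+3N\geq7$.
We shall use repeatedly that a rational section of $\sO_{\proj^1}(N)$ with at least one pole has trivial stabilizer in $R_N$.
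In Sections \ref{ssec: few} and \ref{ssec: many} we assume ${\rm char}\,k\ne3$;
then $|L_{3,b}|$ is covered by the case $t=0$.

\subsection{Few total ramification points}\label{ssec: few}

Let $t\leq b+2N+1$, so that Lemma \ref{first} describes $X=X_t$.

Assume first that $b\geq1$.
Let $X'$ be the space of $(\tau,[c_0:c_1:c_2])$ satisfying the first congruence in \eqref{congruence}.
It is a tower over $\proj V_t\times\proj V_b$, and $X$ is an affine bundle over $X'$ of rank
\begin{equation*}
r=b+3N+1-t\geq N.
\end{equation*}
Put $u=(c_1^2-c_0c_2)/\tau$. The map
\begin{equation*}
X'\dashrightarrow\proj V_b\times\proj V_t\times\proj V_j, \qquad (\tau,[c_0:c_1:c_2])\mapsto(c_0,\tau,u)
\end{equation*}
is equivariant.
It is dominant, because for general $(c_0,\tau,u)$ we can solve $c_1^2\equiv\tau u$ mod $c_0$ and then solve for $c_2$.
Since $b+t+j=3b+2N\geq5$, a general stabilizer lies in $R_N$ by \eqref{five points}.
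It fixes the section $y=-c_1/c_0$, so it is trivial.

If one of $N,b,t$ is odd, Proposition \ref{criterion} (i) applies.
If all are even, then $r\geq2$, and (ii) applies unless $b=2$ and $t\leq2$.
In that case $r\geq7$, and (iv) applies.

Next assume that $b=0$, so $N\geq3$ and $t\leq2N$.
A unique translation in $V_N$ brings the equation to the form
\begin{equation*}
y^3+\tau(uy+v), \qquad u\in V_{2N-t}, \quad v\in V_{3N-t}.
\end{equation*}
The subgroup $\Gm\subset R_N$ acts on $(u,v)$ with weights $(2,3)$, hence almost freely.
The quotient $X/R_N$ parametrizes the divisors of $\tau,u,v$ together with the rational function $v^2/\tau u^3$.
It is birationally an equivariant line bundle over $X'\times\proj V_{3N-t}$, where $X'=\proj V_t\times\proj V_{2N-t}$.
As $2N\geq6$, the group $\PGL_2$ acts on $X'$ almost freely, and one of $t$, $2N-t$ is at least $3$.
So Proposition \ref{criterion} (ii) applies to the $\PGL_2$-variety $X/R_N$.

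\subsection{Many total ramification points}\label{ssec: many}

Let $t\geq b+2N+2$, so that Lemma \ref{second} describes $X=X_t$. Since $t\leq2b+2N$, we have $b\geq2$.

\begin{lemma}\label{free Hessian}
If $j\geq1$, the group $G$ acts on $|L_{2,j}|$ almost freely.
\end{lemma}

\begin{proof}
Let $\pi:D\to\proj^1$ be a smooth double cover of genus $h=j+N-1$,
and let $E$ be a general effective divisor of degree $j$ on $D$.
As $1\leq j\leq h$, we have $h^0(E)=1$ and $\pi_*\sO_D(E)\simeq\sO\oplus\sO(-N)$.
This embeds $D$ in $\F_N$ as a member of $|L_{2,j}|$ with $D\cap\Sigma=E$, and a general member arises in this way.
Its stabilizer acts faithfully on $D$, since $(\lambda-1)y+h'$ with $h'\in V_N$ vanishes on $D$ only if $\lambda=1$ and $h'=0$.
The stabilizer is \'etale because $H^0(T_D(-E))=0$.
Finally, the automorphisms of $D$ preserving the class of $\pi^*\sO(1)$ form a finite group,
and no non-trivial one preserves a general $E$.
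\end{proof}

For $j\geq1$ we can thus apply Proposition \ref{criterion} (iv) with $X'=|L_{2,j}|$ and $r\geq N+5$.

Let $j=0$. We normalize $q_0=1$. Then \eqref{apolar} determines $c_2$ and $c_3$,
so $X$ is birational to the space of all $([c_0:c_1],q_1,q_2)$.
This is an affine bundle of rank $r=2N+1$ over the space $X'$ of $([c_0:c_1],q_1)$, which is a tower over $\proj V_b$.

We check that $G$ acts on $X'$ almost freely.
A general stabilizer meets $R_N$ trivially, because it fixes the section $y=-c_1/c_0$.
Its image in $\PGL_2$ preserves the divisors of $c_0$ and $2c_1-c_0q_1$.
If ${\rm char}\,k\ne2$, these consist of $2b+N\geq5$ general points, and the image is trivial.
If ${\rm char}\,k=2$, the image lies in the stabilizer of the divisors of $c_0$ and $q_1$,
which is finite \'etale as $b+N\geq3$.
The image also preserves the polar parts of the function $c_1/c_0q_1$ at the zeros of $c_0$.
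These polar parts are general, so the image fixes each of the $b\geq2$ zeros together with a tangent vector there.
Hence it is trivial.

Now we apply Proposition \ref{criterion}: case (i) if $N=1$, and case (ii) or (iii) if $N\geq2$.

\subsection{Characteristic three}\label{ssec: char 3}

Let ${\rm char}\,k=3$ and $X=|L_{3,b}|$, and write $F=a_0y^3+a_1y^2+a_2y+a_3$.
Then $X$ is birationally a vector bundle of rank $b+3N+1\geq6$ over the projective space $X'$ of $[a_0:a_1:a_2]$.
The translation by $h\in V_N$ fixes $a_0,a_1$ and adds $2a_1h$ to $a_2$.
So the image in $\PGL_2$ of a general stabilizer on $X'$ preserves the $b+N\geq3$ zeros of $a_1$,
and preserves $a_2$ mod $a_1$ up to a scalar.
The stabilizer of these zeros is finite \'etale and permutes them faithfully, and $a_2$ is general.
Hence the image is trivial.
Since the section $y=-a_2/2a_1$ has a pole, $G$ acts on $X'$ almost freely.
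Proposition \ref{criterion} (iv) applies, and Theorem \ref{main'} is proved for $N\geq1$.


\section{The case $N=0$}\label{sec: N=0}

Now $\F_0=\proj^1\times\proj^1$, $G=\PGL_2\times\PGL_2$, $b\geq4$, and $|L_{3,b}|=\proj(V_b\boxtimes V_3)$.
The first factor is the base of $\pi$.

\subsection{Reduction of the group}\label{ssec: reduction}

Put $\Lambda=V_0\boxtimes V_1$ if $b$ is even, and $\Lambda=V_1\boxtimes V_1$ if $b$ is odd.
The center of $\SL_2\times\SL_2$ acts on $\Lambda$ and on $V_b\boxtimes V_3$ by the same character.
The group $G$ has an open orbit $G/H$ in $\proj\Lambda$. With $\ell=\dim\proj\Lambda$ we have
\begin{equation*}
(H,\ell)=(G_0,\,1) \ \text{ for even } b, \qquad (H,\ell)=(\text{diagonal }\PGL_2,\,3) \ \text{ for odd } b.
\end{equation*}
In both cases Proposition \ref{criterion} is available for $H$.

\begin{lemma}\label{reduction}
Let $S$ be a $G$-variety, and let $\sW\subset\sO_S\otimes(V_b\boxtimes V_3)$ be an invariant subbundle of rank $n+1>\ell$.
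Assume one of the following.
\begin{enumerate}
\item[(a)] $G$ acts on $S$ almost freely.
\item[(b)] $\sW$ has an equivariant quotient bundle $\sW'$ such that $\rk\sW-\rk\sW'\geq\ell$
and $G$ acts on $\proj\sW'$ almost freely.
\end{enumerate}
Then $G$ acts on $\proj\sW$ almost freely, and $\proj\sW/G\sim Y/H$ for an $H$-tower $Y$ over $S$ of relative dimension $n-\ell$.
\end{lemma}

\begin{proof}
The first assertion is clear.
In case (a), the $G$-linearized bundle $\Hom(\sW,\Lambda)$ has a generically surjective invariant rational section.
So $\proj\sW$ is birationally a vector bundle over $S\times\proj\Lambda$,
and we take for $Y$ the fiber over a point of $G/H\subset\proj\Lambda$.
In case (b), put $e=\rk\sW-\rk\sW'$.
The bundle $\Lambda\otimes\sO(1)$ on $\proj\sW'$ is $G$-linearized, so
\begin{equation*}
\proj\sW/G\sim\proj^{e}\times(\proj\sW'/G)\sim\proj^{e-\ell}\times\bigl((\proj\sW'\times\proj\Lambda)/G\bigr).
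\end{equation*}
We take $Y=\proj^{e-\ell}\times\proj\sW'$.
(For even $b$, a twist by a character of the Borel subgroup of the second $\SL_2$ makes $\sW'$ linearized for $\widetilde{G}_0$.)
\end{proof}

In verifying (b) we use the following remark.
If a finite group scheme has only finitely many subgroup schemes and acts faithfully on a variety, then it acts almost freely,
since each non-trivial subgroup has a proper closed fixed locus.
Suppose in particular that a general stabilizer of $G$ on $S$ is of this kind and injects into the second $\PGL_2$.
Then it acts on $\proj\Lambda$ almost freely, which means that $H$ acts on $S$ almost freely.

\subsection{Curves with total ramification}\label{ssec: t>0}

Let ${\rm char}\,k\ne3$ and $1\leq t\leq g+1=2b-1$.

\medskip
\noindent
\textit{The range $t\leq b+1$.}
We send $C\in X_t$ to the set of its total ramification points, a point of the symmetric product $S=S^t\F_0$.
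The restrictions of $F$ to $t$ distinct fibers can be prescribed freely.
So $X_t\sim\proj\sW$ for an invariant subbundle $\sW$ over an open set of $S$, with $n=4b+3-3t\geq b$.

Let $t\geq3$. For $t\geq5$, condition (a) holds by \eqref{five points}.
For $t=3,4$ a general stabilizer is finite \'etale, injects into each factor of $G$, and permutes the $t$ points faithfully.
Restriction to the $t$ fibers gives a quotient $\sW'$ whose fiber is a sum of $t$ lines, one for each point.
The stabilizer acts faithfully on the fiber of $\proj\sW'$, and $\rk\sW-\rk\sW'=4(b+1-t)\geq4$. So (b) holds.
In all these cases $H$ acts on $S$ almost freely.

The group $H$ preserves a section of $\pi$, namely a horizontal line or the diagonal.
The complement of this section is an affine line bundle over $\proj^1$.
Therefore $S$ is birationally an $H$-equivariant affine bundle over $\proj V_t$.
Since $n-\ell\geq b-\ell\geq2$, Lemma \ref{reduction} and Proposition \ref{criterion} (ii) show that $X_t/G$ is rational.

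For $t=1,2$ the group $G$ has an open orbit in $S$, and we use the slice method.
If $t=1$, the stabilizer is a Borel subgroup, and Lemma \ref{solvable} applies.
If $t=2$, we take the points $(0,0)$ and $(\infty,\infty)$.
The stabilizer is generated by the diagonal torus and $(x,y)\mapsto(1/x,1/y)$,
and the fiber of $\sW$ is spanned by monomials, so Lemma \ref{monomial} applies.
The stabilizer of a smooth curve $C$ is $\aut(C)$, whose triviality is an open condition.
Hence the almost freeness for $t=1,2$ follows from that for $t=3$ by Proposition \ref{irreducible}.

\medskip
\noindent
\textit{The range $t\geq b+2$.}
By Lemma \ref{second} we have $X_t\sim\proj\sW$ over $S=|L_{2,j}|=\proj(V_j\boxtimes V_2)$, with $j=2b-t\geq1$ and $n\geq5$.
By \eqref{M}, the fiber of $\sW$ over a general $D$ is $H^0(D,M)$.

Let $j=1$. The second projection identifies $D$ with $\proj^1$, and $|M|$ with $\proj V_t$.
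The first $\PGL_2$ acts on $S$ almost freely with quotient $\Gr(2,V_2)=\proj V_2^{\vee}$. Thus
\begin{equation*}
X_t/G\sim(\proj V_t\times\proj V_2^{\vee})/\PGL_2.
\end{equation*}
Since $t\geq7$, the action is almost free, and Proposition \ref{criterion} (ii) applies with $X'=\proj V_t$.

Let $j\geq2$.
A general $D\in S$ is a general double cover of $\proj^1$ of genus $j-1$,
mapped to the second $\proj^1$ by a general line bundle $L$ of degree $j$.
Its stabilizer consists of the automorphisms of $D$ preserving the classes of $\pi^*\sO(1)$ and $L$.
For $j\geq3$ the finite \'etale group $\aut(D)$ acts faithfully on ${\rm Pic}^j(D)$, so (a) holds.

For $j=2$ the stabilizer is the group scheme $D[2]$ of translations by $2$-torsion points.
It injects into the second $\PGL_2$.
It has finitely many subgroup schemes, also in characteristic $2$, where $D$ is ordinary.
Let $Z\subset D$ be the subscheme of points $p$ with $\sO_D(2p)\simeq\pi^*\sO(1)$, which is a $D[2]$-torsor.
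Since $\deg M=2b-2>4$, the restriction $H^0(M)\to H^0(M|_Z)$ is surjective, and it defines a quotient $\sW'$ of rank $4$.
The group $D[2]$ acts faithfully on $\proj H^0(M|_Z)$,
because it acts faithfully by conjugation on the algebra $\sO_Z$ of multiplication operators.
As $\rk\sW-\rk\sW'=2b-6\geq\ell$, condition (b) holds.

Thus for all $j\geq2$ Lemma \ref{reduction} applies, and $H$ acts on $S$ almost freely.
If $b$ is even, the coefficient $q_0$ makes $S$ an $H$-tower over $\proj V_j$, and $n-\ell\geq4$.
If $b$ is odd, restriction to the diagonal makes $S$ an $H$-tower over $\proj V_{j+2}$, and $n-\ell\geq2$.
So $X_t/G$ is rational by Proposition \ref{criterion} (ii) or (iii).

\subsection{Twisted cubics}\label{ssec: cubics}

It remains to treat $X=|L_{3,b}|$, in arbitrary characteristic.
Put $A=V_3^{\vee}$, so that $X=\proj\Hom(A,V_b)$.
The evaluations at points of $\proj^1$ form a twisted cubic in $\proj A$, whose stabilizer in $\PGL(A)$ is the second $\PGL_2$.
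In this subsection $b\geq5$.

\begin{lemma}\label{Grassmann}
The group $\PGL_2$ acts on $\Gr(4,V_b)$ almost freely.
\end{lemma}

\begin{proof}
Let $\xi$ be a non-trivial element of $\PGL_2$ or a non-zero element of its Lie algebra, lifted to an operator on $V_b$.
The ratios of vectors in one eigenspace lie in a proper subfield of $\bar{k}(x)$.
Hence every eigenspace has dimension $\leq\lfloor b/2\rfloor+1$.
The same bound holds on $V_b^{\vee}$ and on quotients by invariant subspaces.
An invariant subspace is obtained by choosing eigenvectors in successive quotients.
Applying this in $V_b$ or in $V_b^{\vee}$, we see that the fixed locus of $\xi$ in $\Gr(4,V_b)$ has dimension at most
$\min(4,b-3)\lfloor b/2\rfloor$.

Outside finitely many conjugacy classes, each of dimension $2$,
an element of $\PGL_2$ has distinct eigenvalues on $V_b$ and fixes finitely many points.
The lines in the Lie algebra also form a family of dimension $2$.
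So the locus with non-trivial stabilizer has dimension at most
\begin{equation*}
\min(4,b-3)\lfloor b/2\rfloor+2<4(b-3)=\dim\Gr(4,V_b). \qedhere
\end{equation*}
\end{proof}

Send an injective map $A\to V_b$ to its image $W\in\Gr(4,V_b)$.
The lemma shows that $G$ acts on $X$ almost freely.
An isomorphism $\proj A\to\proj W$ modulo the second $\PGL_2$ is the same as a twisted cubic in $\proj W$.
Let $K$ be the function field of $\Gr(4,V_b)/\PGL_2$.
The spaces $\proj W$ descend to a Severi--Brauer threefold $P$ over $K$, and $\proj V_1$ descends to a conic.
The generic fiber of $X/G\dashrightarrow\Gr(4,V_b)/\PGL_2$ is the variety of twisted cubics in $P$.

The Brauer class of $P$ is $b$ times that of the conic, so $P$ splits over an \'etale quadratic $K$-algebra $K'$.
Choose a general plane $\Pi\subset P_{K'}$.
Over $\bar{K}$ it gives two distinct planes, each meeting a general twisted cubic in three points.
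Conversely, six points in general position lie on a unique twisted cubic, which depends rationally on them.
Hence the generic fiber is $K$-birational to the Weil restriction ${\rm Res}_{K'/K}(S^3\Pi)$.
This is rational over $K$, because $S^3\proj^2$ is birationally a vector bundle over $S^3\proj^1=\proj^3$.
By the no-name lemma and the slice method for $\proj V_2$, we obtain
\begin{equation*}
X/G\sim\proj^{12}\times\bigl(\Gr(4,V_b)/\PGL_2\bigr)\sim\proj^{10}\times\bigl(\Gr(4,V_b)/\Gamma\bigr).
\end{equation*}
Let $W_0=\langle1,x,x^{b-1},x^b\rangle$, and let $W_1$ be the span of the other monomials.
Lemma \ref{monomial} applies to the $\Gamma$-invariant chart $\Hom(W_0,W_1)$ of the Grassmannian.
Therefore $X/G$ is rational.

\subsection{The rationality of $\sT_6$}\label{ssec: g=6}

Let $b=4$. A map $F:A\to V_4$ induces by multiplication a map $A\otimes V_1\to V_5$,
where $V_1$, $V_4$, $V_5$ are representations of the first $\SL_2$.
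Let $S\subset\Gr(2,A\otimes V_1)$ be the open set of those $U$ for which the induced map $U\otimes V_1^{\vee}\to A$ is an isomorphism.
If $F$ has image $\langle1,x,x^3,x^4\rangle$, then $A\otimes V_1\to V_5$ is surjective and its kernel lies in $S$.
So the same holds for a general $F$.
For $U\in S$, the maps $F$ which kill $U$ form the kernel of the surjection
$U^{\vee}\otimes V_1\otimes V_4\to U^{\vee}\otimes V_5$.
Hence $X\sim\proj\sW$ for an invariant subbundle $\sW$ of rank $8$ over $S$.

Let $(\gamma_1,\gamma_2)\in G$ stabilize a general $U$.
Then $\gamma_2$ preserves the Segre quadric in $\proj A\simeq\proj(U\otimes V_1^{\vee})$.
This is a general quadric, so it meets the twisted cubic in six general points, and $\gamma_2=1$.
Since $\gamma_2$ acts on $U\otimes V_1^{\vee}$ as a tensor product with second factor $\gamma_1$, we also have $\gamma_1=1$.
By Lemma \ref{reduction} (a), $X/G\sim Y/H$ for an $H$-tower $Y$ over $S$ of relative dimension $6$.

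The group $H=G_0$ preserves a hyperplane $A'\subset A$.
The complements of $A'\otimes V_1$ in $A\otimes V_1$ form an affine space on which $H$ acts by affine maps.
Thus $S$ is an $H$-tower, and Proposition \ref{criterion} (iv) applies.
The proof of Theorem \ref{main'} is complete.


\section{The moduli spaces}\label{sec: moduli}

\subsection{Non-Galois covers}\label{ssec: non-Galois}

Let $X$ be as in Theorem \ref{main'}, restricted to its smooth members, and let $\sT\subset\mathcal{M}_g$ be its image.
The trigonal pencil is unique and the embedding in $\F_N$ is canonical.
So the fibers of $X\to\sT$ are the $G$-orbits, and the stabilizers are the automorphism groups of the curves.
Hence $k(X)^G$ is purely inseparable over $K=k(\sT)$. We show that the two fields are equal.

By Theorem \ref{main'} the generic curve $C$ has no non-trivial automorphism, so it is defined over $K$.
Let $L$ be its trigonal line bundle. Clifford's theorem gives $h^0(L^2)=3$.
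By the base point free pencil trick, the kernel of
\begin{equation*}
H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)
\end{equation*}
has dimension $g-4$, so this map is surjective.
Therefore the scheme $W^1_3(C)$ is a reduced point, and $L$ is defined over $K^s$.
So is the embedding $C\subset\F_N$.
The generic fiber of $X\to\sT$ is thus the $G$-orbit of a $K^s$-point, and $k(X)^G$ embeds in $K^s$ over $K$.
This proves that $\sT\sim X/G$.

Together with \eqref{empty} and Proposition \ref{irreducible}, this proves Theorem \ref{main} (2) and the rationality of $\sT_{g,N}$.
Since $b\geq0$, the bundle $\bigoplus_i\sO(b+iN)$ of cubic forms has no $H^1$.
Hence the stack of triple covers of $\proj^1$ of genus $g$ is open in a vector bundle
over an open substack of the stack of rank $2$ bundles of fixed degree on $\proj^1$.
It is therefore irreducible, and the stratum with $N\leq1$ is dense in $\sT_g$. This proves (1).

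Let ${\rm char}\,k\ne3$ and $t\leq g+1$.
As in \eqref{lower bound}, every component of $\bigcup_N\sT_{g,N,t}$ has codimension $\leq t$ in $\sT_g$.
The non-empty strata with $N\geq2$ have codimension $t+N-1$.
So this union is irreducible and rational, as claimed for the Hurwitz spaces in Section \ref{sec: intro}.

\subsection{Galois covers}\label{ssec: Galois}

Let $k=\C$.
Decomposing $\pi_*\sO_C$ into eigenspaces, we can write a Galois cover as $c_0y^3+c_3=0$ with $c_0c_3$ squarefree.
The cover determines, and is determined by, the unordered pair of the divisors of $c_0$ and $c_3$.

For $N\geq1$ we get $\sT_{g,N,g+2}\sim(\proj V_b\times\proj V_{b+3N})/\PGL_2$, where $b+3N\geq5$.
If $b\geq1$, Proposition \ref{criterion} (i) or (ii) applies with $X'=\proj V_{b+3N}$.
If $b=0$, we invoke the theorem of Katsylo and Bogomolov that $\proj V_n/\PGL_2$ is rational over $\C$ for every $n$ (\cite{Ka}, \cite{BK}).

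For $N=0$ we get $\sT_{g,0,g+2}\sim S^2(\proj V_b)/\PGL_2$ with $b\geq4$.
Taking the span $W$ of the two forms makes $S^2(\proj V_b)$ birationally the $\proj^2$-bundle $\proj({\rm Sym}^2W)$ over $\Gr(2,V_b)$,
and ${\rm Sym}^2W$ is $\PGL_2$-linearized.
The Wronskian is a finite surjective map $\Gr(2,V_b)\to\proj V_{2b-2}$, so $\PGL_2$ acts on $\Gr(2,V_b)$ almost freely.
Hence
\begin{equation*}
\sT_{g,0,g+2}\sim\proj^2\times\bigl(\Gr(2,V_b)/\PGL_2\bigr)\sim\Gr(2,V_b)/\Gamma.
\end{equation*}
This is rational by Lemma \ref{monomial}, applied to the chart centered at $\langle1,x^b\rangle$.
Theorem \ref{main} is proved.


\end{document}
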